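# The prescribed Hermitian–Yang–Mills flow for degenerate tensors and unstable bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a holomorphic vector bundle over a compact Gauduchon manifold, let $P$ be any smooth Hermitian tensor on $E$, and let $\lambda\in\mathbb R$. We prove that the flow
$$\partial_t h=-\Lambda_{\omega_g}(\sqrt{-1}R^h)+\lambda h+P$$
converges for every initial metric if and only if $P\ge0$ and the pair $(E,P)$ is polystable. The convergence is then exponential. For every $P\geq 0$, with no stability assumption, we identify the limit of $t^{-1}\log(h_0^{-1}h_t)$. For $P>0$ and every $E$, the dual metrics converge to a solution of the prescribed equation on the positive part of the Harder–Narasimhan filtration. As an application, the tangent bundle of a Fano manifold has a metric whose Hermitian–Yang–Mills tensor is semi-positive, has rank at most one, and is supported in a given ball.

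**Contents.** 1. Introduction. 2. Background materials. 3. General estimates and exponential convergence. 4. Blow-up analysis. 5. Proofs of Theorems 1.1 and 1.2. 6. Proof of Theorem 1.3. 7. An application to Fano manifolds.

## 1. Introduction

Xiong, Yang and Yau [XYY1, XYY2] developed a heat flow for the prescribed Hermitian–Yang–Mills tensor equation of [WYY1]. They proved convergence from arbitrary initial data when the bundle satisfies a positivity condition and the prescribed tensor is positive or quasi-positive. In this paper we find the exact condition for convergence, and we describe the flow when that condition fails.

Throughout, $(M,\omega_g)$ is a compact connected Hermitian manifold of dimension $n$ with $\partial\bar\partial\omega_g^{n-1}=0$. The holomorphic bundle $E$ has rank $r$, the tensor $P\in\Gamma(M,E^*\otimes\bar E^*)$ is smooth and Hermitian, and $\lambda\in\mathbb R$. Writing $S^h=\Lambda_{\omega_g}(\sqrt{-1}R^h)$, we study the equation
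$$S^h=\lambda h+P \tag{1.1}$$
and the flow
$$\partial_t h=-S^h+\lambda h+P,\qquad h(0)=h_0. \tag{1.2}$$
Our starting point is the following result.

**Theorem A** ([XYY2, Theorem 1.1]). *Let $\lambda=0$ and $P>0$. Assume that $\deg_{\omega_g}\mathcal F<\deg_{\omega_g}E$ for all coherent subsheaves $\mathcal F\subset E$ of rank less than $r$. Then, for every $h_0$, the flow (1.2) converges smoothly to a solution of (1.1).*

Together with [XYY1, Theorem 1.2], this also covers quasi-positive $P$, with an exponential rate. For general $\lambda$ and $P>0$, equation (1.1) is solved under the corresponding slope condition in [WYY2].

If $P$ is degenerate at every point, a second obstruction appears. For a torsion-free sheaf $\mathcal F$, put
$$\deg_\lambda\mathcal F=\frac{2\pi n\int_Mc_1^{\rm BC}(\mathcal F)\wedge\omega_g^{n-1}}{\int_M\omega_g^n}-\lambda\operatorname{rk}\mathcal F.$$
By *slope* we always mean $\deg_\lambda/\operatorname{rk}$. Let $P\ge0$. A coherent subsheaf of $E$ is *null* if $P(v,\bar v)=0$ for all its local sections $v$. Sums and saturations of null subsheaves are null. Hence there is a largest null subsheaf $\mathcal N$, and it is saturated.

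We call $(E,P)$ **stable** if

- (a) $\deg_\lambda\mathcal F<0$ for every nonzero null subsheaf $\mathcal F\subset E$, and
- (b) $\deg_\lambda\mathcal Q>0$ for every nonzero torsion-free quotient $\mathcal Q$ of $E$, including $E$ itself.

It is **semistable** if the non-strict inequalities hold. It is **polystable** if $E=E'\oplus E''$ holomorphically, where $(E',P|_{E'})$ is stable and $E''$ is a null direct sum of slope-stable bundles with $\deg_\lambda=0$. Either summand may be zero.

Our first result makes no sign assumption on $P$.

**Theorem 1.1.** *The following are equivalent.*

1. *$P\ge0$ and $(E,P)$ is polystable.*
2. *$P\ge0$ and (1.1) has a smooth solution.*
3. *For every $h_0$, the flow (1.2) exists on $[0,\infty)$ and converges smoothly to a Hermitian metric.*

*In this case the limit solves (1.1), and the convergence is exponential in every $C^m$ norm. The solution of (1.1) is unique if and only if $(E,P)$ is stable.*

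If $P$ is positive definite at one point, then $\mathcal N=0$ and (a) is vacuous. So Theorem 1.1 contains Theorem A and its quasi-positive version.

We next drop stability. For $x>0$, let $\mathcal G_x$ be the largest term of the Harder–Narasimhan filtration **of $\mathcal N$** whose graded pieces all have slope at least $x$. For $x<0$, define $\mathcal G_x$ in the same way from the filtration **of $E$**. For $x>0>y$ we have $\operatorname{Hom}(\mathcal G_x,E/\mathcal G_y)=0$, so these sheaves form a decreasing filtration of $E$. Let $\pi^h_x$ be the $h$-orthogonal projection onto $\mathcal G_x$, and set
$$\Psi_h=\int_0^\infty\pi_x^h\,dx-\int_{-\infty}^0(1-\pi_x^h)\,dx. \tag{1.3}$$
Off an analytic set, $\Psi_h$ has constant eigenvalues $\nu_1\ge\dots\ge\nu_r$. They are the positive Harder–Narasimhan slopes of $\mathcal N$, then zeros, then the negative Harder–Narasimhan slopes of $E$. Thus $\nu=0$ exactly when $(E,P)$ is semistable.

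Put $|\nu|^2=\sum\nu_i^2$ and $\theta_h=h^{-1}(S^h-\lambda h-P)$. Integrals over $M$ are taken with respect to the probability measure proportional to $\omega_g^n$.

**Theorem 1.2.** *Let $P\geq0$, and let $E$ and $h_0$ be arbitrary. The flow (1.2) exists for all time, and for every $1\le p<\infty$, as $t\to\infty$,*
$$\Big\|\frac1t\log(h_0^{-1}h_t)+\Psi_{h_0}\Big\|_{L^p(h_0)}\to0,\qquad \|\theta_{h_t}-\Psi_{h_t}\|_{L^p(h_t)}\to0.$$
*Moreover,*
$$\inf_h\|\theta_h\|_{L^2}=\inf_h\sup_M|\theta_h|=\lim_{t\to\infty}\sup_M|\theta_{h_t}|=|\nu|.$$
*In particular, $(E,P)$ is semistable if and only if $\theta_{h_t}\to0$ uniformly.*

When $P>0$, the conclusion of Theorem A has a version valid for every bundle. Let $\iota:\mathcal E^+\hookrightarrow E$ be the largest Harder–Narasimhan term whose graded pieces have positive slope. Let $\Sigma$ be the set where $E/\mathcal E^+$ is not locally free. It is analytic of codimension at least two.

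**Theorem 1.3.** *Let $P>0$, and let $E$ be arbitrary. There is a smooth Hermitian metric $h_+$ on $\mathcal E^+|_{M\setminus\Sigma}$ with*
$$S^{h_+}=\lambda h_++P|_{\mathcal E^+}$$
*such that, for every $h_0$ and every $1\le p<\infty$,*
$$h_t^{-1}\to\iota\,h_+^{-1}\iota^*\ \text{ in }L^p(M),\qquad h_t|_{\mathcal E^+}\to h_+\ \text{ in }L^p_{\rm loc}(M\setminus\Sigma).$$

The hypothesis of Theorem A says precisely that $\mathcal E^+=E$.

The proofs go as follows. For degenerate $P$, the lower barrier used in [XYY2] is not available. We study instead the distance $R(t)=\|\log(h_0^{-1}h_t)\|_{L^2}$. The flow does not increase distances, and it is almost geodesic on late time intervals of fixed length. These two facts give $R(T)\ge T\lim_t\|\theta_{h_t}\|_{L^2}$. A blow-up argument bounds $R'$ from above by algebraic data when $R$ is large. The two bounds match, which yields Theorems 1.1 and 1.2 without a Donaldson functional. Theorem 1.3 then follows by comparison with a monotone solution.

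The next corollary extends the Fano theorem [XYY2, Theorem 1.4] to all semi-positive tensors.

**Corollary 1.4.** *Let $M$ be a Fano manifold, $\omega$ a Hermitian metric, and $P\ge0$ a Hermitian tensor on $T^{1,0}M$. The equation $\Lambda_\omega(\sqrt{-1}R^h)=P$ is solvable if and only if every nonzero null subsheaf has negative degree for the Gauduchon metric conformal to $\omega$. The solution is then unique. In particular, for each nonempty open set $U$ there is a metric $h$ on $T^{1,0}M$ for which $\Lambda_\omega(\sqrt{-1}R^h)$ is semi-positive, has rank at most one, and is supported in $U$.*

**Remark 1.5.** Several special cases and methods are due to others.

- For $P=0$, the equivalence (1)⇔(2) is the Kobayashi–Hitchin correspondence [UY, LY, LT1], which we use. See [Jac] for the flow on stable bundles. In rank one the equivalence is of Kazdan–Warner type [KW], and [Miy] treats torus actions.
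- If $P$ is the pull-back of a metric by a holomorphic bundle map, (1.1) is a vortex equation. Its solvability belongs to the theory of Bradlow [Bra] and Lübke–Teleman [LT2]. A general $P\ge0$, such as one supported in a ball, is not of this form. The filtration $\mathcal G_x$ is the analogue of the optimal destabilizer of Bruasse–Teleman [BT].
- For $P=0$, Chen, Li, Zhang and Zhang [CLZZ, Theorem 1.4] proved that the eigenvalues of $\theta_{h_t}$ converge on Gauduchon manifolds. This followed Kähler results such as [DW, Sib]. They rely on [LZZ], which contains an elliptic analogue of the first limit in Theorem 1.2. Finer asymptotics on curves are in [HKKP]. Theorem 1.2 allows all $P\geq 0$ and determines the asymptotic direction of the metric itself in every dimension.
- Section 4 adapts Simpson's argument [Sim, §5], as Bradlow did for vortices. The comparison of speed with escape rate in Proposition 3.2 is modelled on the theory of nonexpansive maps [BBR].

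## 2. Background materials

For a Hermitian tensor $Q$, the endomorphism $h^{-1}Q$ is defined by $h((h^{-1}Q)v,\bar w)=Q(v,\bar w)$. Endomorphisms are composed in the usual order. Set
$$K_h=h^{-1}S^h,\qquad V_h=h^{-1}P,\qquad \Delta=\sqrt{-1}\Lambda_{\omega_g}\partial\bar\partial.$$
Then $\theta_h=K_h-\lambda-V_h$, and the flow is $h^{-1}\partial_th=-\theta_h$. The Gauduchon condition gives $\int\Delta f=0$.

We write $\|\cdot\|$ for the $L^2$ norm, and abbreviate $\theta_{h_t},V_{h_t}$ to $\theta_t,V_t$. If $A$ is Hermitian for some metric, then $|A|^2=\operatorname{tr}A^2$ does not depend on which such metric is used.

The flow is strictly parabolic, so it has a unique short-time solution.

**Lemma 2.1** ([XYY1]; see [XYY2, Theorems 2.4–2.6]). *Let $h_t$ solve (1.2) on $[0,T)$.*

1. *Suppose $C^{-1}h_0\le h_t\le Ch_0$ and $|\theta_t|\le C$. Then $h_t$ is bounded in every $C^m$ on $[\tau,T)$, for each $\tau>0$. If $T<\infty$, the flow extends past $T$.*
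2. *If a smooth family of metrics satisfies $\ell_0\le h_0$ and $\partial_t\ell\le-S^\ell+\lambda\ell+P$, then $\ell_t\le h_t$.*

The cited statements concern $\lambda=0$, on any compact Hermitian manifold. For $\lambda\ne0$, choose a Kähler form on $\mathbb P^1$ and a metric $b$ on $\mathcal O(\pm1)$ with $K_b=-\lambda$. Then $h_t\boxtimes b$ solves the untwisted flow on $M\times\mathbb P^1$ with tensor $P\boxtimes b$, so the lemma follows.

Along the flow, $\partial_tK=-\sqrt{-1}\Lambda_{\omega_g}\bar\partial\partial_h\theta$ and $\partial_tV=\theta V$. Hence, as in [XYY2, Proposition 4.5],
$$\partial_t\theta=-\sqrt{-1}\Lambda_{\omega_g}\bar\partial\partial_h\theta-\theta V,\qquad(\partial_t-\Delta)|\theta|^2=-2|\bar\partial\theta|_h^2-2\operatorname{tr}(\theta V\theta). \tag{2.1}$$

Torsion-free sheaves on Gauduchon manifolds have Harder–Narasimhan filtrations [Bru]. We also use the following standard facts.

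**Lemma 2.2** ([UY, LY, LT1]). *Let $\pi\in W^{1,2}(\operatorname{End}E)$ satisfy $\pi=\pi^{*h}=\pi^2$ and $(1-\pi)\bar\partial\pi=0$. Then $\pi$ is almost everywhere the $h$-orthogonal projection onto a saturated coherent subsheaf. For any saturated subsheaf $\mathcal F$, with $h$-orthogonal projection $\pi$,*
$$\deg_\lambda\mathcal F=\int\operatorname{tr}((K_h-\lambda)\pi)-\|\bar\partial\pi\|_h^2. \tag{2.2}$$

Consequently,
$$\deg_\lambda(E/\mathcal F)=\int\operatorname{tr}(\theta_h(1-\pi))+\int\operatorname{tr}(V_h(1-\pi))+\|\bar\partial\pi\|_h^2, \tag{2.3}$$
$$\deg_\lambda\mathcal F=\int\operatorname{tr}(\theta_h\pi)-\|\bar\partial\pi\|_h^2\qquad\text{if $P\geq0$ and $\mathcal F$ is null.} \tag{2.4}$$

Let $k,h$ be two metrics and $s=\log(k^{-1}h)$. At a point, take a $k$-unitary basis with $se_a=s_ae_a$. Write $A_{ab}$ for the entry in row $a$ and column $b$, and put $p_a=P(e_a,\bar e_a)$. Let $f[x,y]=(f(x)-f(y))/(x-y)$ and $\psi(x)=(e^x-1)/x$, both extended by continuity. The following identity is a form of those in [Sim, NZ].

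**Lemma 2.3.** *For a smooth real function $f$ with primitive $\Phi$,*
$$\operatorname{tr}((K_h-K_k)f(s))=-\Delta\operatorname{tr}\Phi(s)+\sum_{a,b}\psi(s_a-s_b)f[s_a,s_b]\,|(\bar\partial s)_{ab}|^2. \tag{2.5}$$

*Proof.* We have $K_h-K_k=\sqrt{-1}\Lambda_{\omega_g}\bar\partial\alpha$, where $\alpha=e^{-s}\partial_ke^s$. Apply the Leibniz rule to $\operatorname{tr}(\alpha f(s))=\partial\operatorname{tr}\Phi(s)$. The remaining term is $\sqrt{-1}\Lambda_{\omega_g}\operatorname{tr}(\alpha\wedge\bar\partial f(s))$. It equals the sum in (2.5), because
$$\alpha_{ba}=\psi(s_a-s_b)\overline{(\bar\partial s)_{ab}},\qquad(\bar\partial f(s))_{ab}=f[s_a,s_b](\bar\partial s)_{ab}.\qquad\square$$

Taking $f(x)=x$ and using $V_h=e^{-s}V_k$, we get
$$\operatorname{tr}((\theta_h-\theta_k)s)+\tfrac12\Delta|s|^2=I(k,h), \tag{2.6}$$
where
$$I(k,h)=\sum_{a,b}\psi(s_a-s_b)|(\bar\partial s)_{ab}|^2+\sum_as_a(1-e^{-s_a})p_a.$$
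If $P\ge0$, then $I\ge0$. If also $|s|\le A$, then
$$I(k,h)\ge c_A\big(|\bar\partial s|_k^2+\operatorname{tr}(sV_ks)\big) \tag{2.7}$$
for a constant $c_A>0$.

Pointwise, $|s|$ is the distance in $GL_r(\mathbb C)/U(r)$. Thus $\operatorname{dist}(k,h)=\|s\|$ satisfies the triangle inequality. When $k$ and $h$ vary,
$$\tfrac12\partial_t|s|^2=\operatorname{tr}\big((h^{-1}\partial_th-k^{-1}\partial_tk)s\big). \tag{2.8}$$

## 3. General estimates and exponential convergence

Except in Proposition 3.4, we assume $P\ge0$ in this section and the next. Write
$$s_t=\log(h_0^{-1}h_t),\qquad R(t)=\|s_t\|,\qquad D(t)=\|\bar\partial\theta_t\|_{h_t}^2+\int\operatorname{tr}(\theta_tV_t\theta_t).$$

**Proposition 3.1.** *The flow exists on $[0,\infty)$ and has the following properties.*

1. *$\sup_M|\theta_t|$ and $\|\theta_t\|$ are nonincreasing, and $D\in L^1(0,\infty)$.*
2. *$e^{-C\tau}h_t\le h_{t+\tau}\le e^{C\tau}h_t$ for $t,\tau\geq 0$.*
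3. *For two solutions $k_t,h_t$, both $\operatorname{dist}(k_t,h_t)$ and $\sup_M|\log(k_t^{-1}h_t)|$ are nonincreasing.*
4. *$\sup_M|s_t|\le C(1+R(t))$.*

*Proof.* Part (1) follows from (2.1), by the maximum principle and by integration. It implies (2), and Lemma 2.1 then gives long-time existence.

For $s=\log(k_t^{-1}h_t)$, equations (2.6) and (2.8) give $(\partial_t-\Delta)|s|^2=-2I\le0$. This proves (3).

Finally, (2.6) and (1) show that $w=1+|s_t|^2$ satisfies $\Delta w\ge-Cw$. The local maximum principle [GT, Theorem 9.20] gives $\sup w\le C\int w$, which proves (4). $\square$

**Proposition 3.2.** *Let $L=\lim_{t\to\infty}\|\theta_t\|$. Then $R(T)\ge LT$ for every $T>0$.*

*Proof.* Fix $T$. For $t\ge0$ and $0\le\tau\le T$, set
$$\sigma=\log(h_t^{-1}h_{t+\tau}),\qquad y(\tau)=\tfrac12\|\sigma\|^2.$$
Write $h,\theta,V$ for the quantities at time $t+\tau$, and use a dot for $\partial_\tau$. Constants $C_T$ are independent of $t$. By (2.8), $y(0)=\dot y(0)=0$ and
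$$\ddot y=-\int\operatorname{tr}(\theta\dot\sigma)-\int\operatorname{tr}(\dot\theta\sigma).$$

In an $h_t$-unitary eigenbasis of $\sigma$, we have $-\theta_{ab}=\psi(\sigma_b-\sigma_a)\dot\sigma_{ab}$. The inequality
$$\tfrac12(\psi(x)+\psi(-x))\ge\psi(x)\psi(-x)$$
holds for all $x$, being equivalent to $|\tanh(x/2)|\le|x/2|$. Symmetrizing in $a,b$ therefore gives $-\operatorname{tr}(\theta\dot\sigma)\ge\operatorname{tr}\theta^2$.

For the second term, Proposition 3.1 gives $|\sigma|\le C_T$. Integrating (2.6) and using (2.7), we get $\|\bar\partial\sigma\|_h\le C_T$. Also
$$\int\operatorname{tr}V=\deg_\lambda E-\int\operatorname{tr}\theta\le C.$$
Now insert (2.1) and integrate by parts. The torsion term, which contains $\bar\partial\omega_g^{n-1}$, is bounded by $C\|\bar\partial\theta\|_h\|\sigma\|$. Thus
$$\Big|\int\operatorname{tr}(\dot\theta\sigma)\Big|\le C\|\bar\partial\theta\|_h\big(\|\bar\partial\sigma\|_h+\|\sigma\|\big)+\Big(\int\operatorname{tr}\theta V\theta\Big)^{1/2}\Big(\int\operatorname{tr}\sigma V\sigma\Big)^{1/2}\le C_TD(t+\tau)^{1/2}.$$

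We conclude that $\ddot y\ge L^2-C_TD(t+\tau)^{1/2}$. Since $D\in L^1$, two integrations give
$$\liminf_{t\to\infty}\operatorname{dist}(h_t,h_{t+T})\ge LT.$$
By Proposition 3.1(3), $\operatorname{dist}(h_t,h_{t+T})\le\operatorname{dist}(h_0,h_T)=R(T)$. $\square$

**Theorem 3.3.** *Suppose that (1.1) has a solution $k_*$. Then every solution of (1.2) converges exponentially, in every $C^m$, to a solution of (1.1).*

*Proof.* Let $\mathcal S$ be the set of solutions of (1.1). Let $\mathfrak g$ be the finite-dimensional space of holomorphic endomorphisms of $E$ with image in $\ker P$.

*Step 1: the set $\mathcal S$.* For $k\in\mathcal S$ and $a\in\mathfrak g$, we have $V_ka=0$, and so $[K_k,a]=-aV_k$. The Bochner formula reads
$$\Delta|a|_k^2=|\partial_ka|^2+\operatorname{tr}(aV_ka^*).$$
Integrating shows that $a$ is parallel and $a^*\in\mathfrak g$. Hence $\mathfrak g$ is the complex span of its subspace $\mathfrak g_k$ of $k$-Hermitian elements. We claim that
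$$\mathcal S=\{ke^a:a\in\mathfrak g_k\}. \tag{3.1}$$
If $h\in\mathcal S$, then (2.6) and (2.7) give $\log(k^{-1}h)\in\mathfrak g_k$. Conversely, if $a\in\mathfrak g_k$, then $a$ is parallel and $aV_k=0$. So $K_{ke^a}=K_k$ and $V_{ke^a}=V_k$. This proves (3.1), and shows that $V=V_k$ is the same for all $k\in\mathcal S$.

*Step 2: a Poincaré inequality.* If a smooth endomorphism $A$ satisfies $\int\operatorname{tr}(Aa)=0$ for all $a\in\mathfrak g$, then, in the norms of $k_*$,
$$\|A\|^2\le C\big(\|\bar\partial A\|^2+\|VA\|^2\big). \tag{3.2}$$
Otherwise, the elliptic estimate for $\bar\partial$ and Rellich's theorem give a limit $A\in\mathfrak g$ of norm one that satisfies the same constraint. Taking $a=A^*$ is a contradiction.

*Step 3: decay.* By Proposition 3.1(3), the metrics $h_t$ are uniformly equivalent to $k_*$. Put $\delta(t)=\operatorname{dist}(h_t,\mathcal S)$. By (3.1), this distance is attained at some $k(t)=k_*e^a$ with $\|a\|\le2\operatorname{dist}(k_*,h_t)$. Since $|a|$ is constant on $M$, the metrics $k(t)$ are also uniformly equivalent to $k_*$.

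Let $s=\log(k(t)^{-1}h_t)$. Minimality, (2.8) and (3.1) give $\int\operatorname{tr}(sa)=0$ for all $a\in\mathfrak g$. By (2.6)–(2.8) and (3.2),
$$\frac12\frac{d}{d\tau}\Big|_{\tau=t}\operatorname{dist}(k(t),h_\tau)^2=-\int I(k(t),h_t)\le-c\,\delta(t)^2.$$
The upper right Dini derivative of the continuous function $\delta^2$ is therefore at most $-2c\delta^2$. Hence $\delta(t)\le Ce^{-ct}$.

For $t'\ge t$, Proposition 3.1(3) gives $\operatorname{dist}(h_{t'},k(t))\le\delta(t)$. Thus $\operatorname{dist}(h_t,h_{t'})\le2Ce^{-ct}$. Interpolation with the bounds of Lemma 2.1 gives exponential convergence in every $C^m$. The limit is stationary, so it solves (1.1). $\square$

**Proposition 3.4.** *Suppose that $P$ has a negative eigenvalue at some point, and let $k$ be any metric. For small $\varepsilon>0$, the flow starting at $\varepsilon k$ does not exist on all of $[0,\sqrt\varepsilon]$.*

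*Proof.* Put $H=k^{-1}h_t$ and $m(t)=\int\operatorname{tr}H$. Formula (2.5) with $f=e^x$ gives $\int\operatorname{tr}(K_{h_t}H)\ge-Cm$. Hence $m'\le C(m+1)$, and $m(t)\le C(\varepsilon+t)$ for $t\le1$.

Choose a holomorphic section $v$ on a ball where $P(v,\bar v)<0$. Let $\chi\geq 0$ be a nonzero cut-off function supported in that ball. Since $-S^h(v,\bar v)\le\Delta|v|_h^2$, the function $y(t)=\int\chi|v|_{h_t}^2$ satisfies $y'\le Cm-c$, with $c>0$ independent of $\varepsilon$. So, for $t\leq1$ and as long as the flow exists,
$$0<y(t)\le C(\varepsilon+t^2)-ct.$$
This is impossible at $t=\sqrt\varepsilon$ when $\varepsilon$ is small. $\square$

## 4. Blow-up analysis

For a real number $x$, write $x^\pm=\max(\pm x,0)$.

**Theorem 4.1.** *Suppose that $R(t_i)\to\infty$ and $R'(t_i)\ge\beta$ for some $\beta\in\mathbb R$. Then there are numbers $u_1\le\dots\le u_r$ with $\sum u_a^2=1$, and an increasing family of saturated subsheaves $\mathcal F(x)\subset E$ of rank $\#\{a:u_a\le x\}$, such that $\mathcal F(x)$ is null for $x<0$ and*
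$$\int_{-\infty}^0\deg_\lambda\mathcal F(x)\,dx-\int_0^\infty\deg_\lambda(E/\mathcal F(x))\,dx\ge\beta. \tag{4.1}$$

*Proof.* All norms are those of $h_0$. Put $R_i=R(t_i)$ and $U_i=s_{t_i}/R_i$, with eigenvalues $u_{i,a}$. Then $\|U_i\|=1$, and $\sup|U_i|\le C$ by Proposition 3.1(4). By (2.8),
$$\int\operatorname{tr}(\theta_{t_i}U_i)=-R'(t_i)\le-\beta.$$

Set $\chi_\rho(x)=\int_0^\rho e^{\tau x}d\tau$. As $\rho\to\infty$, this increases to $1/|x|$ for $x<0$ and to $+\infty$ for $x\ge0$. We also have
$$-\operatorname{tr}(V_{t_i}U_i)=-\sum_au_{i,a}e^{-R_iu_{i,a}}p_a,\qquad-xe^{-\rho x}\ge\rho(x^-)^2-\rho^{-1}.$$
Integrating (2.5) with $f(x)=x$ and dividing by $R_i$, we obtain
$$\int\operatorname{tr}((K_{h_0}-\lambda)U_i)+\int\sum_{a,b}\chi_{R_i}(u_{i,a}-u_{i,b})|(\bar\partial U_i)_{ab}|^2+R_i\int\operatorname{tr}\big(V_{h_0}(U_i^-)^2\big)\le-\beta+\frac C{R_i}. \tag{4.2}$$

The second integrand is at least $c|\bar\partial U_i|^2$, so $U_i$ is bounded in $W^{1,2}$. After passing to a subsequence, $U_i\to U$ weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. In particular $\|U\|=1$. The third term of (4.2) shows that $P$ vanishes almost everywhere on the negative eigenspaces of $U$.

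Fix $\rho$. The operator that multiplies the $(a,b)$ entry by $\chi_\rho(u_{i,a}-u_{i,b})^{1/2}$ depends continuously on $U_i$. It therefore converges boundedly almost everywhere, and its value on $\bar\partial U_i$ converges weakly in $L^2$. We replace $\chi_{R_i}$ by $\chi_\rho$ in (4.2), use weak lower semicontinuity, and then let $\rho\to\infty$. With $u_a$ denoting the eigenvalues of $U$, this gives
$$(\bar\partial U)_{ab}=0\quad\text{whenever }u_a\ge u_b, \tag{4.3}$$
$$\int\operatorname{tr}((K_{h_0}-\lambda)U)+\int\sum_{u_a<u_b}\frac{|(\bar\partial U)_{ab}|^2}{u_b-u_a}\le-\beta. \tag{4.4}$$

By (4.3), $\bar\partial\operatorname{tr}U^m=0$ for all $m$. Hence the eigenvalues $u_a$ are constant, and $\sum u_a^2=1$.

Let $\pi(x)$ be the spectral projection of $U$ for $(-\infty,x]$. It is a polynomial in $U$, so it lies in $W^{1,2}$. By (4.3),
$$(\bar\partial\pi(x))_{ab}=\begin{cases}(\bar\partial U)_{ab}/(u_a-u_b),&u_a\le x<u_b,\\0,&\text{otherwise.}\end{cases}$$
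Thus $(1-\pi(x))\bar\partial\pi(x)=0$, and Lemma 2.2 gives a saturated subsheaf $\mathcal F(x)$. It is null for $x<0$. Finally,
$$U=\int_0^\infty(1-\pi(x))\,dx-\int_{-\infty}^0\pi(x)\,dx,\qquad\int_{\mathbb R}|\bar\partial\pi(x)|^2dx=\sum_{u_a<u_b}\frac{|(\bar\partial U)_{ab}|^2}{u_b-u_a}.$$
Substituting these in (4.4) and applying (2.2) gives (4.1). $\square$

**Corollary 4.2.**

1. *If $(E,P)$ is stable, then $R(t)$ is bounded.*
2. *In general, $\limsup_{t\to\infty}R(t)/t\le|\nu|$.*

*Proof.* (1) For a stable pair, the left side of (4.1) is strictly negative, because some $u_a$ is nonzero. Theorem 4.1 with $\beta=0$ therefore gives $R_0>0$ such that $R'<0$ whenever $R\ge R_0$. Since $R(0)=0$, we get $R\le R_0$.

(2) The Harder–Narasimhan polygons of $\mathcal N$ and $E$ give
$$\deg_\lambda\mathcal F\le\sum_{a\le q}\nu_a^+,\qquad-\deg_\lambda\mathcal Q\le\sum_{a>r-q}\nu_a^-$$
for null subsheaves $\mathcal F$ and torsion-free quotients $\mathcal Q$ of rank $q$. So the left side of (4.1) is at most
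$$\sum_a(u_a^-\nu_a^++u_a^+\nu_a^-)\le|\nu|.$$
For each $\beta>|\nu|$ there is thus $R_0>0$ such that $R'<\beta$ whenever $R\ge R_0$. Hence $R(t)\le R_0+\beta t$. $\square$

## 5. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* The implication (2)⇒(3) and the exponential rate are Theorem 3.3. If (3) holds, then $P\ge0$ by Proposition 3.4, and a smooth limit of the flow is stationary. This proves (3)⇒(2).

(1)⇒(2). Suppose first that $(E,P)$ is stable. Corollary 4.2(1) and Proposition 3.1(4) show that the metrics $h_t$ are uniformly equivalent. Since $R$ is bounded, Proposition 3.2 gives $\|\theta_t\|\to0$. By Lemma 2.1, a subsequence converges smoothly to a solution.

In the polystable case $P=P|_{E'}\oplus0$. We take the direct sum of a solution on $E'$ and a Hermitian–Einstein metric on $E''$, which exists by [LY].

(2)⇒(1). Let $h$ be a solution, and suppose that $(E,P)$ is not stable. Then there is a saturated subsheaf $\mathcal F$ of one of two kinds:

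- $\mathcal F\neq0$ is null and $\deg_\lambda\mathcal F\ge0$; or
- $\mathcal F\ne E$ and $\deg_\lambda(E/\mathcal F)\le0$.

By (2.4) or (2.3), its projection satisfies $\bar\partial\pi=0$. Being bounded, $\pi$ extends holomorphically to $M$. In the second case (2.3) also shows that $\mathcal F^\perp$ is null.

In both cases $E$ has a nonzero null orthogonal holomorphic summand $E_1$. On it $K_h=\lambda$, so $E_1$ is a direct sum of stable bundles with $\deg_\lambda=0$ [LT1]. The restriction of $h$ to $E_1^\perp$ solves (1.1) there. Induction on the rank proves polystability.

It remains to discuss uniqueness. If $E''\ne0$, we can rescale the metric on $E''$. Conversely, if there are two solutions, (3.1) gives a nonzero parallel Hermitian element of $\mathfrak g$. An eigenbundle with nonzero eigenvalue is both a null subbundle and a quotient of $E$. It cannot satisfy both (a) and (b). $\square$

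*Proof of Theorem 1.2.* By the definition of $\nu$,
$$\int_0^\infty\deg_\lambda\mathcal G_x\,dx-\int_{-\infty}^0\deg_\lambda(E/\mathcal G_x)\,dx=|\nu|^2. \tag{5.1}$$
For any metric $h$, formulas (2.3) and (2.4) give
$$\int\operatorname{tr}(\theta_h\pi_x^h)\ge\deg_\lambda\mathcal G_x\quad(x>0),\qquad\int\operatorname{tr}(\theta_h(1-\pi_x^h))\le\deg_\lambda(E/\mathcal G_x)\quad(x<0). \tag{5.2}$$
Hence $\int\operatorname{tr}(\theta_h\Psi_h)\ge|\nu|^2$. Since $|\Psi_h|=|\nu|$ almost everywhere,
$$\|\theta_h-\Psi_h\|^2\le\|\theta_h\|^2-|\nu|^2. \tag{5.3}$$
Combining (5.3), Proposition 3.2 and Corollary 4.2(2), we obtain
$$|\nu|\le L\le\liminf_{t\to\infty}\frac{R(t)}t\le\limsup_{t\to\infty}\frac{R(t)}t\le|\nu|. \tag{5.4}$$
So $\theta_t-\Psi_{h_t}\to0$ in $L^2$. Both terms are bounded, so the convergence holds in every $L^p$.

For the metric, let $\pi=\pi_x^{h_0}$ and work where $\mathcal G_x$ is a subbundle. Put
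$$\phi_t=\log\det\big((h_0|_{\mathcal G_x})^{-1}h_t|_{\mathcal G_x}\big).$$
Apply Jensen's inequality in an $h_0$-unitary basis of $\mathcal G_x$ that diagonalizes $h_t|_{\mathcal G_x}$. This gives $\operatorname{tr}(\pi s_t)\le\phi_t$, and hence $\operatorname{tr}((1-\pi)s_t)\ge\operatorname{tr}s_t-\phi_t$. Along the flow,
$$\partial_t\phi_t=-\operatorname{tr}(\theta_t\pi_x^{h_t}),\qquad\partial_t(\operatorname{tr}s_t-\phi_t)=-\operatorname{tr}\big(\theta_t(1-\pi_x^{h_t})\big).$$
Integrate in space and time and use (5.2). For $Y_t=-s_t/t$, this gives
$$\int\operatorname{tr}(\pi Y_t)\ge\deg_\lambda\mathcal G_x\quad(x>0),\qquad\int\operatorname{tr}((1-\pi)Y_t)\le\deg_\lambda(E/\mathcal G_x)\quad(x<0).$$
By (5.1), $\int\operatorname{tr}(Y_t\Psi_{h_0})\ge|\nu|^2$. Therefore (5.4) yields
$$\|Y_t-\Psi_{h_0}\|^2\le R(t)^2/t^2-|\nu|^2\to0.$$
Since $Y_t$ is uniformly bounded, the convergence holds in every $L^p$.

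Finally, $|\theta_t|^2-|\nu|^2$ is a subsolution of the heat equation by (2.1), and it tends to zero in $L^1$. The heat kernel of $\Delta$ at time one is bounded, so
$$\sup_M|\theta_{t+1}|^2-|\nu|^2\le C\int\big||\theta_t|^2-|\nu|^2\big|\to0.$$
Together with (5.3), this proves the remaining assertions. $\square$

## 6. Proof of Theorem 1.3

Now $P>0$, so $\mathcal N=0$. We use $P$ as the reference metric. Let $\pi_t$ be the $h_t$-orthogonal projection onto $\mathcal E^+$. By (1.3),
$$-|\nu|(1-\pi_t)\le\Psi_{h_t}\le0,\qquad\Psi_{h_t}\pi_t=0,\qquad\operatorname{tr}\Psi_{h_t}=\deg_\lambda(E/\mathcal E^+).$$
Theorem 1.2 and (2.3) therefore give, for every initial metric,
$$\|\theta_t\pi_t\|_{h_t}\to0,\qquad\|\bar\partial\pi_t\|_{h_t}\to0,\qquad\int\operatorname{tr}(V_t(1-\pi_t))\to0, \tag{6.1}$$
$$\int\operatorname{tr}V_t=\deg_\lambda E-\int\operatorname{tr}\theta_t\to\deg_\lambda\mathcal E^+. \tag{6.2}$$

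*Step 1: convergence of $V_t$.* Choose $\varepsilon>0$ with $\varepsilon P\le h_0$ and $K_P-\lambda\le\varepsilon^{-1}$. Then $\varepsilon P$ is a stationary subsolution. Let $\ell_t$ be the flow starting at $\varepsilon P$. Repeated use of Lemma 2.1(2) shows that $\ell_t$ is nondecreasing and that $\ell_t\le h_t$. So, as $P$-Hermitian endomorphisms,
$$0<V_t\le V_{\ell_t}\le\varepsilon^{-1},$$
and $V_{\ell_t}$ decreases to a limit $V_\infty$.

Applying (6.2) to both flows gives $\int\operatorname{tr}(V_{\ell_t}-V_t)\to0$. Hence $V_t\to V_\infty$ in every $L^p$, and $\int\operatorname{tr}V_\infty=\deg_\lambda\mathcal E^+$. Any two initial metrics admit a common $\varepsilon$, so $V_\infty$ is independent of $h_0$.

Both $\pi_tV_t$ and $(1-\pi_t)V_t$ are $P$-Hermitian and nonnegative. By (6.1), the latter tends to zero in $L^1$. Thus
$$\pi_tV_t=\iota(h_t|_{\mathcal E^+})^{-1}\iota^*P\longrightarrow V_\infty, \tag{6.3}$$
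and $\operatorname{im}V_\infty\subset\mathcal E^+$ almost everywhere.

*Step 2: the image of $V_\infty$ equals $\mathcal E^+$.* We use the power method of [UY]. Put $A_t=\varepsilon V_t\le1$, with eigenvalues $\alpha_a$, and let $0<\sigma\le1$. Apply (2.5) with $k=P$ and $f(x)=-\varepsilon^\sigma e^{-\sigma x}$, so that $f(s)=-A_t^\sigma$. With $z=\alpha_b/\alpha_a$,
$$\frac{\psi(s_a-s_b)}{f[s_a,s_b]}=\alpha_a^{-\sigma}\frac{z-1}{z^\sigma-1}\ge\alpha_a^{-\sigma}.$$
It follows that
$$\|\bar\partial A_t^\sigma\|_P^2\le\|A_t^{-\sigma/2}\bar\partial A_t^\sigma\|_P^2\le\int\operatorname{tr}\big((K_P-\lambda-\theta_t-V_t)A_t^\sigma\big)\le C, \tag{6.4}$$
where $C$ is independent of $t$ and $\sigma$.

Let $\Pi$ be the $P$-orthogonal projection onto $\operatorname{im}V_\infty$. As $t\to\infty$, $A_t^\sigma\to A_\infty^\sigma$. As $\sigma\to0$, $A_\infty^\sigma\to\Pi$. Both limits hold in every $L^p$ and weakly in $W^{1,2}$.

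For $0<\alpha\le1$ and $\rho>0$, we have $1-\alpha^\rho\le(2\rho/\sigma)\alpha^{-\sigma/2}$. So (6.4) gives
$$\|(1-A_t^\rho)\bar\partial A_t^\sigma\|_P\le C\rho/\sigma.$$
Letting $t\to\infty$, then $\rho\to0$, then $\sigma\to0$, we get $(1-\Pi)\bar\partial\Pi=0$. Thus $\Pi$ defines a saturated subsheaf $\mathcal F\subset\mathcal E^+$.

Jensen's inequality, in an $h_t$-unitary basis of $\ker\pi_t$, gives
$$|\operatorname{tr}(\Psi_{h_t}A_t^\sigma)|\le|\nu|\operatorname{tr}((1-\pi_t)A_t^\sigma)\le r|\nu|\big(\operatorname{tr}((1-\pi_t)A_t)\big)^\sigma.$$
By (6.1) and Theorem 1.2, $\int\operatorname{tr}(\theta_tA_t^\sigma)\to0$ for each fixed $\sigma$. Passing to the limit in (6.4) and using (2.2), we find
$$\deg_\lambda\mathcal F\ge\int\operatorname{tr}V_\infty=\deg_\lambda\mathcal E^+.$$
Every nonzero torsion-free quotient of $\mathcal E^+$ has $\deg_\lambda>0$. Hence $\mathcal F=\mathcal E^+$.

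If $\mathcal E^+=0$, the proof is complete. Otherwise, (6.3) shows that $h_t|_{\mathcal E^+}$ converges in measure to a measurable metric $h_+$, with $V_\infty=\iota h_+^{-1}\iota^*P$.

*Step 3: local bounds.* Take a small coordinate ball $B\Subset M\setminus\Sigma$ and a holomorphic frame of $\mathcal E^+$ near $\bar B$. Let $G_t$ and $G$ be the matrices of $h_t|_{\mathcal E^+}$ and $h_+$. We also write $P$ for the matrix of $P|_{\mathcal E^+}$. The Gauss–Codazzi equation and (6.1) give
$$K_{G_t}=\lambda+G_t^{-1}P+e_t,\qquad e_t\le C,\qquad\int_B|e_t|_{G_t}\to0. \tag{6.5}$$
Indeed, $e_t$ is $\pi_t\theta_t\pi_t$ minus a nonnegative endomorphism of trace $|\bar\partial\pi_t|^2$.

Since $G_t\ge\varepsilon P$, the function $\varphi_t=\log\det G_t$ is bounded below. By (6.5), $-\Delta\varphi_t=\operatorname{tr}K_{G_t}$ is bounded above and bounded in $L^1(B)$, for large $t$. Write $\varphi_t=v_t+w_t$, where $v_t|_{\partial B}=0$ and $\Delta w_t=0$. The maximum principle and the Green representation give $v_t\le C$ and $\|v_t\|_{L^1}\le C$. In particular $w_t\ge-C$.

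Because $\varphi_t$ converges in measure to a finite function, the infimum of $w_t$ on a smaller ball is bounded above. Harnack's inequality then bounds $w_t$ on that ball. After shrinking $B$, we obtain
$$C^{-1}\le G_t\le C$$
for large $t$. Hence $G_t\to G$ in every $L^p(B)$.

*Step 4: the equation and regularity.* The formula $K_G=-g^{i\bar j}\partial_{\bar j}(G^{-1}\partial_iG)$ gives, for any smooth metric,
$$\begin{aligned}\Delta G&=g^{i\bar j}\,\partial_{\bar j}G\,G^{-1}\partial_iG-GK_G,\\ \Delta G^{-1}&=g^{i\bar j}\,\partial_iG^{-1}\,G\,\partial_{\bar j}G^{-1}+K_GG^{-1}.\end{aligned} \tag{6.6}$$
Apply the first identity to $G_t$, take the trace, and integrate against a cut-off function. By (6.5), $G_t$ is bounded in $W^{1,2}_{\rm loc}$. So $G_t^{-1}\partial G_t\to G^{-1}\partial G$ weakly in $L^2_{\rm loc}$, and
$$K_G=\lambda+G^{-1}P$$
in the sense of distributions. Compactly supported test functions in $W^{1,2}\cap L^\infty$ are admissible by approximation. Hence (6.6) holds weakly for the limit $G$.

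The quadratic terms in (6.6) are nonnegative Hermitian matrices. For each constant vector $\xi$, both $w=\xi^*G\xi$ and $w=\xi^*G^{-1}\xi$ are therefore bounded weak solutions of $\Delta w\ge-C$. Fix $x\in B$ and put $m(\rho)=\operatorname{ess\,sup}_{B_\rho(x)}w$. The weak Harnack inequality [GT, Theorem 8.18] gives
$$\frac1{|B_{2\rho}|}\int_{B_{2\rho}(x)}(m(4\rho)-w)\le C\big(m(4\rho)-m(\rho)+\rho\big)\to0\qquad(\rho\to0).$$
So $x$ is a Lebesgue point of $w$, and the Lebesgue value is the essential upper limit of $w$ at $x$.

By polarization, $x$ is a Lebesgue point of both $G$ and $G^{-1}$, and the two values are mutually inverse. After a constant change of frame, both are the identity. Then
$$\operatorname*{ess\,lim\,sup}_{y\to x}\ \operatorname{tr}\big(G(y)+G(y)^{-1}-2\,\mathrm{Id}\big)\le0.$$
This forces the essential limit of $G$ at $x$ to be the identity. Since $x$ was arbitrary, $G$ has a continuous representative.

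Finally, a continuous $W^{1,2}$ weak solution of a system $\Delta G=\Gamma(x,G,dG)$ is smooth when $\Gamma$ is a polynomial of degree at most two in $dG$ with smooth coefficients [LU, Chapter 8]. This applies to the first equation of (6.6). Thus $h_+$ is smooth on $M\setminus\Sigma$ and solves the stated equation. $\square$

**Remark 6.1.** No rate of convergence is claimed in Theorems 1.2 and 1.3. About $h_+$ near $\Sigma$, the proof gives only the lower bound $h_+\geq\varepsilon P|_{\mathcal E^+}$.

## 7. An application to Fano manifolds

*Proof of Corollary 1.4.* Let $\omega_g=e^f\omega$ be Gauduchon. The equation is (1.1) with $\lambda=0$ and tensor $e^{-f}P$, which has the same null subsheaves as $P$.

By [XYY2, Theorem 1.4], $T^{1,0}M$ has a metric with $S^h>0$. Then (2.2) shows that condition (b) holds. This excludes a summand $E''\neq0$, so polystability is equivalent to (a). Theorem 1.1 now gives the criterion and uniqueness.

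For the last assertion, take a coordinate ball in $U$ and a nonzero cut-off function $\chi\ge0$ supported in it. Put
$$\xi=\sum_{j=1}^n(\bar z^1)^{j-1}dz^j,\qquad P=\chi\,\xi\otimes\bar\xi.$$
A local holomorphic section $v$ of a null subsheaf satisfies $\sum_j(\bar z^1)^{j-1}v^j=0$ where $\chi>0$. Repeated differentiation in $\bar z^1$ gives $v=0$ there. So $\mathcal N$ is a torsion subsheaf of $T^{1,0}M$, and hence $\mathcal N=0$. The equation is therefore solvable for this $P$. $\square$

## References

- [BBR] J.-B. Baillon, R. E. Bruck, S. Reich, *On the asymptotic behavior of nonexpansive mappings and semigroups in Banach spaces*, Houston J. Math. 4 (1978).
- [Bra] S. Bradlow, *Special metrics and stability for holomorphic bundles with global sections*, J. Differential Geom. 33 (1991).
- [Bru] L. Bruasse, *Harder–Narasimhan filtration on non Kähler manifolds*, Internat. J. Math. 12 (2001).
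- [BT] L. Bruasse, A. Teleman, *Harder–Narasimhan filtrations and optimal destabilizing vectors in complex geometry*, Ann. Inst. Fourier 55 (2005).
- [CLZZ] Z. Chen, C. Li, C. Zhang, X. Zhang, *Long-time behavior of the Hermitian-Yang-Mills flow on non-Kähler manifolds*, arXiv:2601.05614.
- [DW] G. Daskalopoulos, R. Wentworth, *Convergence properties of the Yang–Mills flow on Kähler surfaces*, J. Reine Angew. Math. 575 (2004).
- [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- [HKKP] F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, *Iterated logarithms and gradient flows*, arXiv:1802.04123.
- [Jac] A. Jacob, *Stable Higgs bundles and Hermitian-Einstein metrics on non-Kähler manifolds*, Contemp. Math. 644 (2015).
- [KW] J. Kazdan, F. Warner, *Curvature functions for compact 2-manifolds*, Ann. of Math. 99 (1974).
- [LT1] M. Lübke, A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.
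- [LT2] M. Lübke, A. Teleman, *The universal Kobayashi–Hitchin correspondence on Hermitian manifolds*, arXiv:math/0402341.
- [LU] O. Ladyzhenskaya, N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.
- [LY] J. Li, S.-T. Yau, *Hermitian-Yang-Mills connection on non-Kähler manifolds*, in Mathematical Aspects of String Theory, World Scientific, 1987.
- [LZZ] C. Li, C. Zhang, X. Zhang, *Mean curvature positivity and rational connectedness*, arXiv:2112.00488.
- [Miy] N. Miyatake, *Generalized Kazdan-Warner equations associated with a linear action of a torus on a complex vector space*, arXiv:2002.09141.
- [NZ] Y. Nie, X. Zhang, *Semistable Higgs bundles over compact Gauduchon manifolds*, J. Geom. Anal. 28 (2018).
- [Sib] B. Sibley, *Asymptotics of the Yang-Mills flow for holomorphic vector bundles over Kähler manifolds: the canonical structure of the limit*, arXiv:1206.5491.
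- [Sim] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).
- [UY] K. Uhlenbeck, S.-T. Yau, *On the existence of Hermitian-Yang-Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986).
- [WYY1] M. Wang, X. Yang, S.-T. Yau, *Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I*, arXiv:2603.10611.
- [WYY2] M. Wang, X. Yang, S.-T. Yau, *Existence of twisted Hermitian-Einstein metrics on unstable vector bundles*, arXiv:2606.15102.
- [XYY1] Z. Xiong, X. Yang, S.-T. Yau, *The prescribed Hermitian-Yang-Mills flow I*, arXiv:2606.21062.
- [XYY2] Z. Xiong, X. Yang, S.-T. Yau, *The prescribed Hermitian-Yang-Mills flow II*, arXiv:2606.21073.
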